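\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\pa}{\mathbf p}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Clustering, first returns, and morphisms]{Clustering, first returns, and morphisms of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferenczi and Zamboni proved that the primitive words which cluster for the Burrows-Wheeler transform are the return words of interval exchange transformations. We extend this equivalence from words to morphisms. When the orders on the source alphabet are irreducible, a nondegenerate morphism sends clustering words to clustering words if and only if it records the first returns of an interval exchange transformation to a subinterval, with the prescribed induced orders. This can be tested on one matrix identity and one word. The theorem of Ferenczi and Zamboni is the case of a one-letter source alphabet. We deduce the converse of their theorem on concatenations of return words, and extend the Mignosi-S\'e\'ebold description of Sturmian morphisms to any number of intervals. We also settle the question and the two conjectures stated in their paper.
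\end{abstract}
\maketitle

This paper determines the morphisms which respect {\it clustering} for the {\it Burrows-Wheeler transform}, by showing that they come from {\it interval exchange transformations}.

Fix two orders $<_D$ and $<_A$ on a finite alphabet. List the conjugates of a word $u$ lexicographically for $<_D$ and read their last letters. The result is the Burrows-Wheeler transform of $u$, and $u$ {\it clusters} when it is nondecreasing for $<_A$. The same two orders describe an interval exchange, by giving the positions of the intervals before and after they are moved. In answer to a question of Lapointe, Ferenczi and Zamboni \cite[Theorem 5]{fz} proved that a primitive word clusters exactly when it is a return word in the natural coding of a generalised interval exchange transformation with these orders. Dolce and Hughes had obtained a partial answer \cite{dh}, and later an independent proof for standard transformations (see the postscript of \cite{fz}). Theorem 6 of \cite{fz} adds that the morphism replacing letters by the return words to a given word respects clustering. The sequel \cite{fz26} treats families of words which cluster together, and shows that their Parikh vectors are orthogonal for a skew-symmetric matrix $\Omega$.\\

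Our main result, Theorem \ref{main}, turns the characterisation of words into a characterisation of morphisms. Let $\A$ and $\B$ be alphabets of any sizes, with pairs of orders $\pi$ and $\pi'$, and let $\phi:\B^*\to\A^*$ be a morphism. Two easy reductions allow us to assume that $\pi'$ is irreducible and $\phi$ nondegenerate. We prove that {\it $\phi$ sends clustering words to clustering words if and only if the words $\phi b$ are first-return itineraries to a subinterval, for an interval exchange transformation with orders $\pi$, the induced orders being $\pi'$ up to a reflection}. Equivalently, the matrix $M$ of $\phi$ satisfies $M^t\Omega M=\pm\Omega'$, and a single clustering word containing every letter has a clustering image. When $\B$ has one letter, we recover Theorem 5 of \cite{fz}. For larger $\B$ the difficulty lies in the direction which is immediate for one word: starting from an arbitrary morphism, we have to find the subinterval. We show that $\phi$ multiplies the skew-symmetric form by an integer $\kappa$, that it therefore acts on the rows of Burrows-Wheeler arrays as an affine map of slope $\kappa$, and that $\kappa=\pm1$.\\

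On two letters, the morphisms in question are the {\it Sturmian morphisms}; see \cite{blr} for their action on Christoffel words and \cite{frsu} for their action on the Burrows-Wheeler transform. Mignosi and S\'e\'ebold \cite{ms} showed that they are products of elementary ones, and that a morphism preserving one Sturmian word preserves them all. For the symmetric exchange of three intervals, Ambro\v z, Mas\'akov\'a and Pelantov\'a \cite{amp} proved that the matrix identity is necessary, but left aside the description of the morphisms. Their monoid is not finitely generated \cite{ap}; see also \cite{hej,mps} for this case. On larger alphabets, Gheeraert and Leroy \cite{gl} give a criterion within a class of morphisms already assumed to come from return words. Gheeraert \cite{ghe} shows that, from three letters on, only renamings preserve the regular codings for all pairs of orders at once.

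Three consequences of Theorem \ref{main} complete this picture. The equivalence ``$v$ clusters if and only if $\phi v$ clusters'', proved in \cite{fz} for return words, holds exactly for the injective first-return morphisms (Theorem \ref{reflect}). When $M$ is invertible, the morphisms which preserve clustering are the products of left and right Rauzy steps (Theorem \ref{rauzy}). When $M$ is injective, it is enough to examine the image of the language of one transformation satisfying Keane's condition (Theorem \ref{local}).\\

First-return morphisms do not distinguish generalised from standard transformations, but finite sets of words do. The last section, which is independent of Theorem \ref{main}, deals with the problems left open in \cite{fz}: we answer Question 1, prove Conjecture 2, and give a counter-example to Conjecture 1.

\section{Words and morphisms}

Languages are factorial and extendable on both sides, and $L_n$ is the set of words of length $n$ in $L$. The set of factors of the words of a set $W$ is $F(W)$. We write $u^\omega=uuu\cdots$, and $L_u$ for the language of its factors. The {\it Parikh vector} $\pa(u)$ counts the occurrences of each letter in $u$. A word $u$ is a (prefix) {\it return word} to $w$ in $L$ if $uw\in L$ and $w$ occurs in $uw$ exactly twice, at the beginning and at the end. Suffix return words are conjugate to prefix ones.\\

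Let $\pi=(<_D,<_A)$ be a pair of total orders on $\A$. Its {\it mirror} is obtained by reversing both orders. It is {\it irreducible} if no nonempty proper subset of $\A$ is an initial segment for both. An {\it inversion} is a pair $(a,b)$ with $a<_Db$ and $b<_Aa$. We put $\Omega_{ab}=1$ and $\Omega_{ba}=-1$ for each inversion $(a,b)$, the other entries being zero, and $\Delta(x,y)=x^t\Omega y$. A word used as an argument of a bilinear form stands for its Parikh vector.

Throughout, $\B$ is a second alphabet, with a pair $\pi'=(<'_D,<'_A)$, matrix $\Omega'$ and form $\Delta'$. A morphism $\phi:\B^*\to\A^*$ has a matrix $M$, defined by $\pa(\phi v)=M\pa(v)$, and we set
\[\Theta(x,y)=\Delta(Mx,My).\]
We call $\phi$ {\it nondegenerate} if either $\B=\{b\}$ and $\phi b$ is primitive, or $\#\B\geq2$ and the words $\phi b$ are not all powers of one word.

\section{Interval exchange transformations}

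\subsection{Transformations and codings}

\begin{definition}
A {\it generalised interval exchange transformation with orders $\pi$} is a bijection $T$ of an interval $[0,r)$ with the following property. The interval is partitioned into {\it defining intervals} $I_a$, $a\in\A$, arranged according to $<_D$; their images are intervals arranged according to $<_A$; and $T$ is continuous and increasing on each $I_a$. The $I_a$ are closed on the left and open on the right, and we allow some of them to be empty. $T$ is {\it affine}, resp. {\it standard}, if it is an affine map, resp. a translation, on each $I_a$.
\end{definition}

The {\it trajectory} of $x$ is the sequence $(x_n)_{n\in\mathbb Z}$ with $T^nx\in I_{x_n}$, and its {\it forward trajectory} is $x_0x_1\cdots$. The factors of the trajectories form the {\it natural coding} $L(T)$. The {\it cylinder} $[w]$ is the set of points whose forward trajectory begins with $w$; it is an interval.

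For nonzero vectors $\ell\in\mathbb R_{\geq0}^{\A}$ and $\lambda\in\mathbb R_{\geq0}^{\B}$, we denote by $T_\ell$ and $S_\lambda$ the standard transformations with these lengths, and with orders $\pi$ and $\pi'$ respectively. The translation on $I_a$ is by $\sum_{c<_Aa}\ell_c-\sum_{c<_Da}\ell_c=\Delta(a,\ell)$, whence
\begin{equation}\label{transl}
T_\ell^{|u|}x=x+\Delta(u,\ell)\qquad\text{for }x\in[u].
\end{equation}
Thus $[w]=\bigcap_j\big(I_{w_j}-\Delta(w_1\cdots w_{j-1},\ell)\big)$, and the condition $w\in L(T_\ell)$ is a finite system of strict linear inequalities. In particular it is {\it open} in $\ell$.

A standard transformation with at least two intervals, all nonempty, satisfies the {\it i.d.o.c.} if the points separating its defining intervals have infinite and disjoint orbits. By Keane \cite{kea}, this holds if the orders are irreducible and the lengths rationally independent. It implies that all forward and backward orbits are dense, that distinct points have distinct trajectories, and that the natural coding is uniformly recurrent.

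\subsection{Order condition and clustering}

\begin{definition}
Two words {\it cross} if one has a factor $axb$ and the other a factor $cxd$, where $x$ is a possibly empty word and $a,b,c,d$ are letters with $a<_Ac$ and $d<_Db$. A set of words satisfies the {\it order condition} for $\pi$ if no two of its words, distinct or not, cross.
\end{definition}

\begin{theorem}[{\cite[Proposition 8, Theorems 13 and 19]{fhz}}]\label{tfhz}
A language satisfies the order condition for $\pi$ if and only if it is $L(T)$ for a generalised interval exchange transformation $T$ with orders $\pi$. If it is moreover uniformly recurrent, $T$ can be chosen standard.
\end{theorem}

\begin{theorem}[\cite{fz24}, as restated in {\cite[Theorem 2]{fz}}]\label{tfz}
A nonempty word $u$ clusters for $\pi$ if and only if $L_u$ satisfies the order condition for $\pi$.
\end{theorem}

Hence clustering is unchanged if we pass to a conjugate, a power, the primitive root, or the mirror pair. The empty word clusters by convention. Clustering will refer to $\pi$ on $\A$ and to $\pi'$ on $\B$, and we say that $\phi$ {\it preserves clustering} if $\phi v$ clusters whenever $v$ does.

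The next lemma is known: (a) is in \cite{fz26}, and (b) follows from \cite{fz13}. We recall the short argument.

\begin{lemma}\label{discrete}
{\rm(a)} If $L_u\cup L_v$ satisfies the order condition, then $\Delta(u,v)=0$.

{\rm(b)} Let $u=z^m$ cluster, with $z$ primitive and $m\geq 1$, and let $T=T_{\pa(u)}$. All forward trajectories of $T$ are shifts of $u^\omega$, and $u^\omega$ is that of some integer. The translations of $T$ are multiples of $m$, and if $m=1$ the integers of the domain form one cycle. The length of $[w]$ is the number of positions $0\leq j<|u|$ at which $w$ occurs in $u^\omega$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be primitive, pairwise non-conjugate, and such that $\bigcup L_{z_i}$ satisfies the order condition. Put $\ell=\sum\pa(z_i)$. Number the distinct shifts of the $z_i^\omega$ from $0$ on, in lexicographic order. Those beginning with $a$ receive the integers of $I_a$, and the shift is increasing on them. If $ay$ and $cy'$ are two of these words and $a<_Ac$, then $y<y'$ by the order condition. So the shift acts on the numbers as $T_\ell$.

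By \eqref{transl} we get $\Delta(z_i,\ell)=0$, which gives (a) when applied to the primitive roots of $u$ and $v$. Taking $r=1$ gives (b), since $T_{\pa(z)}$ moves each interval $[i,i+1)$ rigidly and $T_{\pa(u)}$ is obtained from it by a dilation of ratio $m$.
\end{proof}

In particular, two clustering words with the same Parikh vector are conjugate.

\section{First-return morphisms}

\begin{definition}\label{dfr}
Let $T$ be a generalised interval exchange transformation with orders $\pi$, and $J$ any subinterval of its domain. Let $x_b$, $b\in\B$, be distinct points of $J$ which come back to $J$, for the first time after $n_b\geq1$ steps, and put $y_b=T^{n_b}x_b$. The morphism sending $b$ to the first $n_b$ letters of the forward trajectory of $x_b$ is a {\it first-return morphism} of $T$. Its {\it induced pair} consists of the left-to-right order of the $x_b$ and that of the $y_b$.
\end{definition}

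The $y_b$ are distinct because $T$ is injective. If the words $U_b$ are distinct return words to $w$ in $L(T)$, we may take $J=[w]$ and $x_b\in[U_bw]$. So $b\mapsto U_b$ is a first-return morphism, and its induced pair is the pair of derived orders of \cite{fz}.

The following variant of the classical tower construction shows that the dynamics on $J$ can be changed at will.

\begin{proposition}\label{tower}
Let $\phi$ be a first-return morphism of $T$ with induced pair $\pi'$. Let $S$ be any generalised interval exchange transformation with orders $\pi'$ and defining intervals $J_b$. Then, up to a translation, $S$ is the first-return map to a subinterval of a generalised interval exchange transformation $\tilde T$ with orders $\pi$. The points of $J_b$ have itinerary $\phi b$ until they return, and the intervals $\tilde T^jJ_b$, $0\leq j<|\phi b|$, partition the domain of $\tilde T$. If $S=S_\lambda$, then $\tilde T=T_{M\lambda}$.
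\end{proposition}

\begin{proof}
The points $x_{b,j}=T^jx_b$, $0\leq j<n_b$, are distinct, since $T$ is injective and the $n_b$ are first return times. Starting from $0$, lay down intervals $K_{b,j}$ of length $|J_b|$, in the order of the points $x_{b,j}$. Starting again from $0$, lay down intervals $K^+_{b,j}$ in the order of the points $Tx_{b,j}$, with length $|J_b|$ if $j<n_b-1$ and $|SJ_b|$ if $j=n_b-1$.

Outside $J$, the two lists of points coincide, and so do the lengths attached to them. Inside the interval $J$, the first list consists of the $x_b$ and the second of the $y_b$, and the attached lengths have the same sum. Therefore $K^+_{b,j}=K_{b,j+1}$ for $j<n_b-1$, while the $K_{b,0}$ and the $K^+_{b,n_b-1}$ partition one and the same interval, according to $<'_D$ and $<'_A$ respectively. We identify this interval with the domain of $S$, so that $K_{b,0}=J_b$ and $K^+_{b,n_b-1}=SJ_b$.

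Let $\tilde T$ map $K_{b,j}$ onto $K^+_{b,j}$, by a translation if $j<n_b-1$, and by the translation onto $J_b$ followed by $S$ if $j=n_b-1$. For a letter $a$, the indices $(b,j)$ with $x_{b,j}\in I_a$ form a block of consecutive terms in both lists, in the same internal order because $T$ is increasing on $I_a$. These blocks follow $<_D$ in the first list and $<_A$ in the second. Taking the unions of the blocks as defining intervals, we get all the assertions.
\end{proof}

\begin{corollary}\label{easy}
Let $\phi$ be a first-return morphism whose induced pair is $\pi'$ or its mirror. If a language $L'$ satisfies the order condition for $\pi'$, then $F(\phi L')$ satisfies it for $\pi$. In particular $\phi$ preserves clustering.
\end{corollary}

\begin{proof}
A pair and its mirror define the same order condition, so we may assume that the induced pair is $\pi'$. Write $L'=L(S)$ by Theorem \ref{tfhz}; then $\phi L'\subset L(\tilde T)$. For the last assertion, take $L'=L_v$ and use Theorem \ref{tfz}.
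\end{proof}

For $\#\B=1$ this proves again that return words cluster.

\section{Preservation of clustering}

We turn to the converse. In Lemmas \ref{approx} to \ref{unit}, $\pi'$ is irreducible and $\#\B\geq2$.

\begin{lemma}\label{approx}
Let $W$ be a finite subset of some $L(S_\lambda)$. Then $W\subset L(S_\mu)$ for some $S_\mu$ satisfying the i.d.o.c., and $W\cup\B\subset L_v$ for some primitive clustering word $v$.
\end{lemma}

\begin{proof}
By openness, any positive $\mu$ close to $\lambda$ with rationally independent coordinates will do. As the orbits of $S_\mu$ are dense, some $w\in L(S_\mu)$ contains all the words of $W\cup\B$, and $w$ has a return word $u$. This word clusters, and $w$ is a prefix of $u^\omega$ because it is a prefix of $uw$. Let $v$ be the primitive root of $u$.
\end{proof}

\begin{lemma}\label{kappa}
If $\phi$ preserves clustering, then $\Theta=\kappa\Delta'$ for some integer $\kappa$.
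\end{lemma}

\begin{proof}
We first show that $\Theta(u,u')=0$ whenever $u^\omega$ and $u'^\omega$ are forward trajectories of the same $S_\lambda$. This is clear if $\phi u$ or $\phi u'$ is empty. Otherwise, for each $n$, Lemma \ref{approx} gives a clustering word $v$ with $u^n,u'^n\in L_v$. Then $(\phi u)^n$ and $(\phi u')^n$ belong to $L_{\phi v}$, which satisfies the order condition. Hence $L_{\phi u}\cup L_{\phi u'}$ satisfies it, and Lemma \ref{discrete}(a) applies.

We use this with vectors $\lambda$ supported on two or three letters, and write $\Theta_{ab}=\Theta(a,b)$. If $a$ and $b$ come in the same order for $<'_D$ and $<'_A$, we can take $u=a$ and $u'=b$, so that $\Theta_{ab}=0$. If three letters $a<'_Db<'_Dc$ carry at least two inversions, they come for $<'_A$ in one of the orders $bca$, $cab$, $cba$, and we find the following relations.
\[
\begin{array}{c|c|c|l}
\text{order for }<'_A&(\lambda_a,\lambda_b,\lambda_c)&u,\ u'&\text{relation}\\ \hline
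bca&(2,1,1)&ab,\ ac&\Theta_{ab}=\Theta_{ac}\\
cab&(1,1,2)&ac,\ bc&\Theta_{ac}=\Theta_{bc}\\
cba&(1,1,1)&ac,\ b&\Theta_{ab}=\Theta_{bc}\\
cba&(3,1,1)&aac,\ ab&2\Theta_{ab}=\Theta_{ac}+\Theta_{bc}
\end{array}
\]
Thus $\Theta$ takes the same value on any two inversions which share a letter.

It remains to see that the graph on $\B$ whose edges are the inversions is connected. If $(a,c)$ is an inversion and $a<'_Db<'_Dc$, then $(a,b)$ or $(b,c)$ is an inversion. So the component of the least letter for $<'_D$ is an initial segment for $<'_D$. No inversion joins it to its complement, so it is also an initial segment for $<'_A$. By irreducibility it is $\B$.
\end{proof}

\begin{lemma}\label{affine}
Suppose that $\Theta=\kappa\Delta'$ with $\kappa\in\mathbb Z$. Let $v$ be a primitive clustering word such that $\phi v$ is nonempty and clusters. Put $S=S_{\pa(v)}$ and $T=T_{\pa(\phi v)}$. There is a map $h(i)=\kappa i+h_0$ from $\{0,\dots,|v|-1\}$ into one $T$-orbit of integers, such that the forward trajectory of $h(i)$ is the image by $\phi$ of that of $i$. Moreover, $h(Si)=T^{|\phi b|}h(i)$ for $i\in[b]$.
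\end{lemma}

\begin{proof}
By Lemma \ref{discrete}(b), there are integers $i_0$ and $j_0$ with forward trajectories $v^\omega$ under $S$ and $(\phi v)^\omega$ under $T$. For each prefix $q$ of $v$, two applications of \eqref{transl} give
\[T^{|\phi q|}j_0-j_0=\Theta(q,v)=\kappa\Delta'(q,v)=\kappa\,(S^{|q|}i_0-i_0).\]
The points $S^{|q|}i_0$ exhaust $\{0,\dots,|v|-1\}$, so $h(i)=j_0+\kappa(i-i_0)$ has the required properties.
\end{proof}

\begin{lemma}\label{unit}
If $\phi$ is nondegenerate and preserves clustering, then $\kappa=\pm1$.
\end{lemma}

\begin{proof}
Suppose $\kappa=0$. Apply Lemma \ref{affine} to a word $v$ containing every letter, which exists by Lemma \ref{approx}. The map $h$ is constant, and its value has a forward trajectory $z^\omega$ with $z$ primitive. Then $z^\omega=(\phi b)z^\omega$ for every $b$, so every $\phi b$ is a power of $z$. This is excluded.

Suppose $|\kappa|\geq2$, and let $(a,b)$ be an inversion of $\pi'$. As $\Theta_{ab}\neq0$, the words $\phi a$ and $\phi b$ are nonempty and are not powers of a common word. Let $(x,y)$ be one of $(a,b)$, $(b,a)$, $(ab,b)$. For $n\geq1$, the word $v=x^ny$ is primitive and clusters: it codes the orbit of the integers under $S_\lambda$, for $(\lambda_a,\lambda_b)=(n,1)$, $(1,n)$ or $(n,n+1)$ and all other lengths zero. Write $\phi x=z^e$ with $z$ primitive. We estimate in two ways the length of the cylinder $[\phi x]$ of $T_{\pa(\phi v)}$.

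The cylinder $[x]$ of $S_{\pa(v)}$ contains at least $n$ integers, and $h$ sends them into the interval $[\phi x]$. So this interval has length at least $|\kappa|(n-1)$. On the other hand, its length is the number of occurrences of $\phi x$ in the circular word $z^{en}\phi y$. Those contained in $z^{en}$ begin at multiples of $|z|$, because $z$ is primitive, and there are at most $|\phi x|+|\phi y|$ others. Hence
\[|\kappa|(n-1)\leq en+|\phi x|+|\phi y|\qquad\text{for all }n,\]
and $e\geq|\kappa|\geq2$.

Thus $\phi a$, $\phi b$ and $\phi(ab)$ are all proper powers. By the theorem of Lyndon and Sch\"utzenberger \cite{ls}, an equality $z_1^{e_1}z_2^{e_2}=z_3^{e_3}$ with all $e_i\geq2$ forces $z_1,z_2,z_3$ to be powers of a common word. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\pi$ be any pair of orders on $\A$, $\pi'$ an irreducible pair of orders on $\B$, and $\phi:\B^*\to\A^*$ a nondegenerate morphism. The following are equivalent.
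\begin{itemize}
\item[(i)] $\phi$ preserves clustering.
\item[(ii)] For every language $L'$ satisfying the order condition for $\pi'$, $F(\phi L')$ satisfies the order condition for $\pi$.
\item[(iii)] $\phi$ is a first-return morphism of a generalised interval exchange transformation with orders $\pi$, and its induced pair is $\pi'$ or the mirror of $\pi'$.
\item[(iv)] The same holds with a standard interval exchange transformation.
\item[(v)] $M^t\Omega M=\pm\Omega'$, and $\phi v$ clusters for at least one clustering word $v$ containing every letter of $\B$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iv) implies (iii), which implies (ii) by Corollary \ref{easy}, and (ii) implies (i) by Theorem \ref{tfz}.

If $\B=\{b\}$, both sides of the matrix identity vanish, and (i) and (v) both say that the primitive word $\phi b$ clusters. Then (iv) follows from Lemma \ref{discrete}(b), with $x_b$ the integer whose forward trajectory is $(\phi b)^\omega$ and $J=[x_b,x_b+1)$.

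Let $\#\B\geq2$. Then (i) implies (v) by Lemmas \ref{approx}, \ref{kappa} and \ref{unit}. Assume (v), so that $\Theta=\kappa\Delta'$ with $\kappa=\pm1$. Every letter belongs to an inversion, so no $\phi b$ is empty. Replace $v$ by its primitive root and take $S$, $T$, $h$ from Lemma \ref{affine}. The values of $h$ are $|v|\geq2$ {\it consecutive} integers. Let $J$ be the union of the intervals $[h(i),h(i)+1)$; it is an interval.

Write $\phi v=z^m$ with $z$ primitive. The values of $h$ lie on one orbit, so they are congruent modulo $m$, and $m=1$. This orbit is therefore a cycle of length $|\phi v|$. Starting from $h(i_0)$, where $i_0$ has forward trajectory $v^\omega$, it visits the $|v|$ integers of $J$ at the times $|\phi q|$, for the prefixes $q\neq v$ of $v$. As no point is visited twice within a period, there is no other visit to $J$. So, for an integer $i\in[b]$, the point $h(i)$ first returns to $J$ at $h(Si)$, with itinerary $\phi b$.

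Choose an integer $i_b\in[b]$ for each $b$, and put $x_b=h(i_b)$. This gives (iv), with induced pair $\pi'$ if $\kappa=1$ and its mirror if $\kappa=-1$.
\end{proof}

For $\#\B=1$ we recover Theorem 5 of \cite{fz}. Indeed, return words satisfy (iii), and the interval $J$ found above is the cylinder $[\phi b]$, so that $\phi b$ is a return word to itself.

The two hypotheses of Theorem \ref{main} lose nothing. If $\pi'$ is reducible, $\B$ splits into irreducible blocks, each of which defines an invariant interval of every $S_\lambda$. By Lemma \ref{discrete}(b) a clustering word uses only one block, so the blocks can be treated separately. If $\phi$ is degenerate and does not erase every letter, its images are powers of a primitive word $z$, and $\phi$ preserves clustering exactly when $z$ clusters.

When $\#\B\geq2$, it is enough to ask (ii) for the codings of transformations satisfying the i.d.o.c., because each power of a clustering word belongs to one of them by Lemma \ref{approx}. So the morphisms studied in \cite{amp} satisfy (i), and Theorem A of that paper is contained in (v).

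\begin{example}\label{ex}
Take the orders $0<_D1$, $1<_A0$ on $\A$, and $a<'_Db<'_Dc$, $c<'_Ab<'_Aa$ on $\B$.

The classical morphism $a\mapsto0$, $b\mapsto01$, $c\mapsto1$ satisfies (v) with $v=abac$. It is not injective, whereas the return words to a word form a code. So in (iii) we cannot restrict ourselves to return words to a word.

The morphism $a\mapsto0$, $b\mapsto101$, $c\mapsto11$ sends the clustering word $acbc$ to the clustering word $(0111)^2$. But $M^t\Omega M=2\Omega'$, and indeed the clustering word $aac$ is sent to $0011$, which does not cluster. On the other hand, the endomorphism $0\mapsto001$, $1\mapsto10$ satisfies the matrix identity, and sends $01$ to a word which does not cluster. So both halves of (v) are needed.
\end{example}

\section{Non-clustering words and injectivity}

Theorem 6 of \cite{fz} states that morphisms made of return words also send non-clustering words to non-clustering words. Together with Theorem \ref{main}, the next result identifies all the morphisms with both properties.

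\begin{theorem}\label{reflect}
Let $\phi$ be a first-return morphism whose induced pair is $\pi'$ or its mirror. If $\phi$ is injective, then $v$ clusters if and only if $\phi v$ clusters. If $\phi$ is not injective and $\pi'$ is irreducible, some non-clustering word has a clustering image.
\end{theorem}

\begin{proof}
We may assume that the induced pair is $\pi'$. Let $\lambda=(1,\dots,1)$, $S=S_\lambda$ and $T=T_{M\lambda}$. By Proposition \ref{tower}, $S$ is induced by $T$ on an interval $J$ which contains one integer $x_b$ for each $b\in\B$. Consider the property
\begin{itemize}
\item[$(*)$] $\phi p\neq\phi q$ whenever $p,q\in L(S)$ begin with different letters.
\end{itemize}
We claim that $(*)$ makes $\phi$ strictly increasing on right-infinite words, for the lexicographic orders defined by $<'_D$ and $<_D$.

Let $s$ and $t$ be the least and greatest letters for $<'_D$, and let $a<'_Db$ be consecutive, so that $x_b=x_a+1$. Let $N$ be the length of the longest common prefix of the forward trajectories of $x_a$ and $x_b$. For $0<j\leq N$ we have $T^jx_b=T^jx_a+1$, and by $(*)$ these two points are not both in $J$. As $T$ is periodic, $N$ is finite. It follows also that, at these times, the orbit of $x_a$ can meet $J$ only at its last integer $x_t$, and the orbit of $x_b$ only at $x_s$. So the first $N+1$ letters of the two trajectories are those of $\phi(at^\omega)$ and $\phi(bs^\omega)$, and
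\begin{equation}\label{adj}
\phi(at^\omega)<\phi(bs^\omega).
\end{equation}

Write $\leq_n$ for the comparison of prefixes of length $n$. We show by induction on $n$ that $X\leq Y$ implies $\phi X\leq_n\phi Y$. If $X$ and $Y$ have the same first letter, this follows from the case $n-1$, as $\phi$ erases no letter. If they begin with $a_0<'_Da_r$, and $a_1,\dots,a_{r-1}$ are the letters in between, then the case of equal first letters and \eqref{adj} give
\[\phi X\leq_n\phi(a_0t^\omega)<\phi(a_1s^\omega)\leq_n\phi(a_1t^\omega)<\cdots<\phi(a_rs^\omega)\leq_n\phi Y.\]
So $\phi$ is nondecreasing. The same chain now gives $\phi X<\phi Y$ when the first letters differ, and the claim follows by cancelling a common prefix. In particular, $(*)$ is equivalent to the injectivity of $\phi$.

Suppose $\phi$ is injective. The reversed words of the $\phi b$ define an injective first-return morphism of $T^{-1}$, with the roles of the two orders exchanged. So $\phi$ is also strictly increasing on left-infinite words, read from the right and compared by $<'_A$ and $<_A$. If $v$ does not cluster, Theorem \ref{tfz} gives two shifts $X^-.X^+$ and $Y^-.Y^+$ of $\cdots vvv\cdots$ with $X^-<Y^-$ and $X^+>Y^+$. Their images satisfy the same inequalities. The maximal common block of these images around the origin, with one more letter on each side, yields two crossing words of $L_{\phi v}$. Hence $\phi v$ does not cluster. The other implication is Corollary \ref{easy}.

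Suppose $\phi$ is not injective and $\pi'$ is irreducible, and take $p,q$ contradicting $(*)$. By Lemma \ref{approx}, after passing to a power of a conjugate, some word $pr$ clusters. The $2^n$ distinct words of $\{pr,qr\}^n$ all have the clustering image $\phi(pr)^n$. They have length $O(n)$ and at most $n+1$ Parikh vectors. Since clustering words with the same Parikh vector are conjugate, only $O(n^2)$ of them cluster.
\end{proof}

\section{Morphisms of full rank}

In this section $\pi'$ is irreducible, $\#\B\geq2$, and $M$ has rank $\#\B$. Then $\phi$ is nondegenerate and erases no letter.

We recall the two-sided version of the induction of Rauzy \cite{rau}, see \cite{dp}. Let $\pi$ be irreducible. Let $t$ and $s$ be the last letters for $<_D$ and $<_A$ respectively, or else the first letters, and let $\ell$ be positive with $\ell_s\neq\ell_t$. Remove the shorter of $I_t$ and $T_\ell I_s$ from the domain. On what remains, $T_\ell$ induces a standard transformation on $\A$, with an irreducible pair $\pi_1$. The corresponding first-return morphism sends the letter of the shorter interval to $st$ and fixes the others. We call it a {\it Rauzy step} from $\pi$ to $\pi_1$; there are four steps from each $\pi$.

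Once Theorem \ref{main} has supplied the subinterval, the next proof is close to the treatment of admissible intervals by Dolce and Perrin \cite{dp}.

\begin{theorem}\label{rauzy}
Suppose $\#\A=\#\B=k$ and $\det M\neq0$. Then $\phi$ preserves clustering if and only if $\phi=\rho_1\circ\cdots\circ\rho_n\circ\iota$, where $n\geq0$, $\rho_i$ is a Rauzy step from $\pi_{i-1}$ to $\pi_i$, $\pi_0=\pi$, and $\iota:\B\to\A$ is a bijection carrying $\pi'$ or its mirror to $\pi_n$. In that case $\phi$ extends to an isomorphism of free groups.
\end{theorem}

\begin{proof}
Each factor of such a product preserves clustering and is invertible on free groups. Conversely, let $\phi$ preserve clustering. We argue by induction on $\sum_b|\phi b|$, and may assume that $\phi$ is a first-return morphism with induced pair $\pi'$. Take a positive $\lambda$ with rationally independent coordinates; those of $M\lambda$ are then positive and rationally independent too. By Proposition \ref{tower}, $T=T_{M\lambda}$ is a tower over $S_\lambda$, with base $J=[\eta,\xi)=\bigcup J_b$. So its forward and backward orbits are dense, and $\pi$ is irreducible. If $J$ is the whole domain, $\phi$ is a bijection $\iota$ as required.

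Otherwise, let $E$ be the set of points which separate two intervals $I_a$ or two intervals $TI_a$. Suppose that $E\subset(\eta,\xi)$. Each $J_b$ lies in some $I_a$, so the $k-1$ points separating the $I_a$ are exactly those separating the $J_b$. Let $\zeta$ be an endpoint of $J$ interior to the domain, and $j\geq1$ the least integer such that $x=T^{-j}\zeta\in(\eta,\xi)$. A nonzero point outside $(\eta,\xi)$ is interior to some $TI_a$, so its preimage is interior to $I_a$, and is again nonzero. Hence $T^j$ is a translation near $x$, and $x$ is interior to some $J_b$. Points arbitrarily close to $x$ are sent into $J$ by $T^j$, so $|\phi b|\leq j$. But $T^{|\phi b|}x$ is interior to $J$, which contradicts the choice of $\zeta$ and $j$.

So a point of $E$ lies outside $(\eta,\xi)$, and the Rauzy step $\rho$ on that side removes no point of $J$. Then $\phi=\rho\circ\phi_1$, where $\phi_1$ is a first-return morphism of the induced transformation, with induced pair $\pi'$. Its matrix is invertible, so every letter occurs in its images, and $\sum_b|\phi_1b|<\sum_b|\phi b|$.
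\end{proof}

For $k=2$, the four steps and the exchange of letters are the usual generators of the Sturmian morphisms. For larger $k$, finite generation of the monoid, which fails by \cite{ap}, is replaced by a description through paths in a finite graph.\\

For the next theorem we need a recognisability result \cite[Theorem 3.1]{bsty}. Let $\sigma$ be the shift. If $M$ has rank $\#\B$, a non-periodic bi-infinite word can be written in at most one way as $\sigma^j\phi(X)$, with $X\in\B^{\mathbb Z}$ and $0\leq j<|\phi X_0|$.

\begin{theorem}\label{local}
Let $M$ have rank $\#\B$, and let $S=S_\lambda$ satisfy the i.d.o.c. If $L=F(\phi L(S))$ satisfies the order condition for $\pi$, then $\phi$ satisfies the conditions of Theorem \ref{main}.
\end{theorem}

\begin{proof}
$L$ is uniformly recurrent. Suppose it contains all the powers of a nonempty word $z$. Then $L=L_z$, and the vectors $M\pa(v)$, $v\in L(S)$, stay at bounded distance from the line $\mathbb R\pa(z)$. The average over $x$ of the Parikh vector of $x_0\cdots x_{n-1}$ is $n\lambda/\sum_b\lambda_b$, so $M\lambda$ is on this line. By the rank condition $\lambda$ is then proportional to a rational vector, against the i.d.o.c. So the set $Y$ of bi-infinite words with factors in $L$ has no periodic point.

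By Theorem \ref{tfhz}, $L=L(T)$ for some $T=T_\ell$. The maximal length $\epsilon_n$ of a cylinder $[w]$ with $|w|=n$ tends to $0$. Indeed, if $[w]$ has length at least $\epsilon$, it meets $T^j[w]$ for some $j\geq1$ bounded in terms of $\epsilon$; then $w$ has period $j$, which bounds $|w|$. For $y\in Y$, let $g(y)$ be the point common to the closures of the cylinders $[y_0\cdots y_n]$. Then
\begin{equation}\label{g}
g(\sigma y)=g(y)+\Delta(y_0,\ell).
\end{equation}
Hence $|g(y)-g(y')|\leq\epsilon_n$ if $y$ and $y'$ agree on $[0,n)$ or on $[-n,0)$. Let $C$ be the countable group generated by the $\ell_a$. If $g(y)\notin C$, each $g(\sigma^ny)$ is interior to $I_{y_n}$, so $y$ is the trajectory of $g(y)$.

Let $U$ be the interior of the domain of $S$. For $x\in U$ with trajectory $X(x)$, put $h(x)=g(\phi X(x))$. The orbit of $x$ meets the points separating the defining intervals at most once, and can meet $0$ only just after doing so. Thus either all the $S^nx$ with $n\geq0$, or all those with $n<0$, are interior to defining intervals. Points close to $x$ then share with $x$ an arbitrarily long future, or an arbitrarily long past. So $h$ is continuous on $U$. (Continuous solutions of cohomological equations are obtained in a similar way in \cite{mmy}.)

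By recognisability, $h$ takes each value outside $C$ at most once. By the intermediate value theorem it is monotone. If it were constant on an interval, a return to this interval and \eqref{g} would give a nonempty $u\in L$ with $\Delta(u,\ell)=0$, and the points of $[u]$ would be periodic. So $h$ is strictly monotone.

Let $J=h(U)$, and choose $x_b$ interior to $[b]$ with $h(x_b)\notin C$. The trajectory of $h(x_b)$ is $\phi X(x_b)$, and $T^{|\phi b|}h(x_b)=h(Sx_b)\in J$. An earlier return $T^jh(x_b)=h(x')$, with $0<j<|\phi b|$, would give $\sigma^j\phi X(x_b)=\phi X(x')$, against recognisability. This proves condition (iii).
\end{proof}

\begin{example}
The rank condition cannot be replaced by the injectivity of $\phi$. Let $\alpha\in(\frac12,1)$ be irrational. The rotation by $\alpha$ modulo $2$ induces on $[0,1)$ the transformation $S_\lambda$ with $\lambda=(1-\alpha,1-\alpha,2\alpha-1)$ and the orders of Example \ref{ex}. It satisfies the i.d.o.c., since $1-\alpha$ and $2-2\alpha$ lie on different orbits of the rotation. Code a point by $0$ if its fractional part is less than $1-\alpha$, and by $1$ otherwise. The three return itineraries are $0$, $101$, $11$. So the second morphism of Example \ref{ex} sends $L(S_\lambda)$ into a Sturmian language, although it does not preserve clustering.
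\end{example}

\section{Finite sets of words}

Question 1 of \cite{fz} asks which finite sets $W$ are contained in the natural coding of a standard transformation with given orders; it is answered there for symmetric orders. The counting argument below is the backward search of Ferragina and Manzini \cite{fm}.

\begin{theorem}\label{standard}
A finite set $W$ of nonempty words is contained in some $L(T_\ell)$ if and only if, for each $w\in W$, there is a word $u_w$ such that $w\in L_{u_w}$ and no word of $L_{u_w}$ crosses a word of $W$. One can then take $\ell=\sum_w\pa(u_w)$.
\end{theorem}

The $u_w$ need not cluster, and may cross one another. So the condition only asks for closed paths in a finite graph, whose edges are the words of length $\max_W|w|$ crossing no word of $W$. To require positive lengths, add the letters to $W$.

\begin{proof}
If $W\subset L(T_\ell)$, we may take $\ell$ rational by openness, and let $u_w$ be a period of the trajectory of a point of $[w]$.

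Conversely, consider all positions in the circular words $u_w$, and let $T=T_\ell$ with $\ell=\sum_w\pa(u_w)$. For a word $x$, let $\alpha(x)$, resp. $\beta(x)$, count the positions at which we read a word $x'$ of length $|x|$ with $x'<x$, resp. $x'\leq x$, lexicographically for $<_D$. Put $K(x)=[\alpha(x),\beta(x))$. Then $K(ax)\subset K(a)=I_a$ and $TK(ax)=[\alpha',\beta')$. Here $\alpha'$ counts the positions at which we read $cx'$ with either $c<_Aa$, or $c=a$ and $x'<x$; and $\beta'$ is defined likewise with $x'\leq x$.

Let $ax\in F(W)$, so that none of the words $cx'$ which we read crosses $ax$. Then $x'<x$ implies $c\leq_Aa$, whence $\alpha(x)\leq\alpha'$. Also $c<_Aa$ implies $x'\leq x$, whence $\beta'\leq\beta(x)$. So $TK(ax)\subset K(x)$. By induction $K(w)\subset[w]$ for $w\in W$, and $K(w)$ is nonempty because $w\in L_{u_w}$.
\end{proof}

We now prove Conjecture 2 of \cite{fz}, where the result is obtained when the slope is allowed to vary inside the defining intervals. For minimal dendric languages, the decomposition \eqref{cob} below is known in cohomological form \cite{dim}.

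\begin{theorem}
A finite set $W$ satisfies the order condition for $\pi$ if and only if it is contained in the natural coding of an affine interval exchange transformation with orders $\pi$.
\end{theorem}

\begin{proof}
One direction is in Theorem \ref{tfhz}. For the other, by \cite[Proposition 18]{fz}, $W$ is contained in a language $L$ satisfying the order condition. Write $w^-$ and $w^+$ for the prefix and suffix of $w$ of length $|w|-1$. We claim that every positive function $r$ on $L_n$ has the form
\begin{equation}\label{cob}
r(w)=\rho_{w_1}\,f(w^-)/f(w^+),
\end{equation}
for positive numbers $\rho_a$ and a positive function $f$ on $L_{n-1}$.

This is clear for $n=1$. For $x\in L_{n-2}$, consider the bipartite graph with an edge from a left vertex $ax$ to a right vertex $xb$ for each $axb\in L$. It has no cycle. Indeed, on a cycle, take $ax$ with $a$ least for $<_A$, let $xb$ and $xd$ be its neighbours with $b<_Dd$, and let $cx$ be the other neighbour of $xb$; then $axd$ and $cxb$ cross. Solving edge by edge in these forests, we can write $r(w)=f_1(w^-)f_2(w^+)$ with $f_1,f_2$ positive on $L_{n-1}$. By induction, $f_1(v)f_2(v)=\rho_{v_1}f_0(v^-)/f_0(v^+)$, and $f(v)=f_0(v^-)/f_2(v)$ satisfies \eqref{cob}.

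Take $n\geq\max_W|w|$, and let $r(ax)$ be the number of right extensions of $x$ divided by the number of its left extensions. With $m(w)=f(w^-)$, \eqref{cob} gives
\begin{equation}\label{bal}
\sum_{a:\,ax\in L}\rho_a\,m(ax)=\sum_{b:\,xb\in L}m(xb)\qquad(x\in L_{n-1}).
\end{equation}
Starting from $0$, lay down intervals $K_w$ of length $m(w)$, $w\in L_n$, in lexicographic order for $<_D$. Lay down likewise intervals $K^+_{ax}$ of length $\rho_am(ax)$, ordered first by $a$ for $<_A$ and then by $x$. Sending each $K_w$ affinely onto $K_w^+$ defines an affine interval exchange transformation with orders $\pi$, with slope $\rho_a$ on $I_a=\bigcup_xK_{ax}$. By the order condition, $x$ is nondecreasing along the second list. So \eqref{bal} gives $\bigcup_aK^+_{ax}=\bigcup_bK_{xb}$ for every $x$. Hence $K_w\subset[w]$ for all $w\in L_n$, and the natural coding contains $W$.
\end{proof}

\begin{example}
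Take $1<_D2<_D3<_D4$ and $4<_A3<_A2<_A1$, and let $L$ be the language of the factors of
\[\cdots4141\,333\cdots,\qquad\cdots1414\,333\cdots,\qquad\cdots1414\,2\,333\cdots.\]
Its nonempty left special words are the $3^n$, which are not right special, so only the empty word is bispecial. The words of length $2$ are $41,42,43,33,23,13,14$. At each step of this list exactly one letter changes, the first increasing for $<_A$ or the second for $<_D$. So $L$ satisfies the symmetric order condition, and has no connection in the sense of \cite{fz}.

It fails the criterion of Theorem \ref{standard} for $W=\{43,23\}$, since in a word crossing neither of these, $3$ can only be followed by $3$. Moreover, its palindromes of length $3$ are $141$, $414$ and $333$, whereas Conjecture 1 of \cite{fz} predicts four of them. That conjecture is therefore false.
\end{example}

\end{document}
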